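\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Hess}{\mathcal{H}\mathrm{ess}}
\newcommand{\hess}{\mathbf{h}}
\newcommand{\mx}{\mathsf{X}}
\newcommand{\my}{\mathsf{Y}}
\newcommand{\semi}{\mathsf{S}}
\newcommand{\nilp}{\mathsf{N}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\sort}{\operatorname{sort}}
\newcommand{\codim}{\operatorname{codim}}
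\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PP}{\mathsf{P}}

\begin{document}

\title[The complexity of dimension for Hessenberg varieties]{The complexity of dimension for type $A$ Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hessenberg varieties, sheets, irreducible components, NP-completeness}

\begin{abstract}
Harada, Precup and Robichaux proved that the dimension of a type $A$ Hessenberg variety $\mathcal{H}\mathrm{ess}(\mathsf{X},\mathbf{h})$ depends only on $\mathbf{h}$ and on the partition $\lambda$ indexing the sheet of $\mathsf{X}$. We show that, unless $\mathsf{P}=\mathsf{NP}$, no efficient formula in $\lambda$ and $\mathbf{h}$ gives this dimension. Deciding whether it is at least a given number is $\mathsf{NP}$-complete, already when $\mathbf{h}(i)\le i+2$ for all $i$. Recognizing the maximum dimensional cells is $\mathsf{coNP}$-complete, and counting the maximum dimensional irreducible components is $\#\mathsf{P}$-hard. In the positive direction, we give a closed formula for the dimension over every sheet when $\mathbf{h}$ is abelian. This classifies the Hessenberg varieties of expected dimension over every sheet whose partition has at least $n/2$ parts.
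\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. A \emph{Hessenberg function} is a weakly increasing map $\hess:[n]\to[n]$ with $\hess(i)\ge i$ for every $i$. Together with a matrix $\mx\in\mathfrak{gl}_n(\C)$, it determines the \emph{Hessenberg variety} $\Hess(\mx,\hess)$, whose points are the complete flags $V_\bullet$ in $\C^n$ satisfying $\mx V_i\subseteq V_{\hess(i)}$ for every $i$.

The Lie algebra $\mathfrak{gl}_n(\C)$ is the disjoint union of its sheets $\fg_\lambda$, one for each partition $\lambda$ of $n$. Motivated by a conjecture of Goldin and Precup \cite{GP}, Harada, Precup and Robichaux \cite{HPR} showed that $\dim\Hess(\mx,\hess)$ takes a single value $d(\lambda,\hess)$ as $\mx$ ranges over $\fg_\lambda$. Their proof compares two maxima taken over exponentially many cells of Tymoczko's affine paving \cite{Ty}, and evaluates neither. Two questions therefore remain: what is $d(\lambda,\hess)$, and which cells attain it?

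The known cases suggest a simple answer. Let $\ell(\lambda)$ be the number of parts of $\lambda$, and put
\[
n(\lambda)=\sum_i (i-1)\lambda_i,\qquad |\hess|=\sum_i(\hess(i)-i).
\]
Springer fibers, for which $\hess(i)=i$, have dimension $n(\lambda)$. Regular Hessenberg varieties, for which $\lambda=(n)$, have dimension $|\hess|$ \cite{Pr}. The irreducible components are known for minimal nilpotent matrices \cite{AC}. When $\hess(i)=i+1$ for all $i<n$, they are also known for semisimple \cite{IP} and subregular \cite{GWZ} matrices, and for this $\hess$ we will see that
\begin{equation}\label{eq.path}
d(\lambda,\hess)=n(\lambda)+n-\ell(\lambda)\quad\text{for every }\lambda .
\end{equation}

Our main result shows that the situation changes as soon as the value $i+2$ is allowed. Call $\hess$ \emph{narrow} if $\hess(i)\in\{i+1,i+2\}$ for all $i<n$.

\begin{thm}[Theorem~\ref{thm.main} below]\label{thm.intro}
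Given $\lambda\vdash n$, a Hessenberg function $\hess$ and an integer $d$, it is $\NP$-complete to decide whether $\dim\Hess(\mx,\hess)\ge d$ for $\mx\in\fg_\lambda$. This remains true when $\hess$ is required to be narrow.
\end{thm}

Running times are measured in terms of $n$, so the hardness does not come from large numbers written in binary. Unless $\PP=\NP$, no formula or algorithm evaluates $d(\lambda,\hess)$ in time polynomial in $n$. Unless $\NP=\coNP$, there is also no min--max theorem that certifies upper bounds on $d(\lambda,\hess)$ efficiently. The second question has the same kind of answer.

\begin{thm}[Theorem~\ref{thm.components} below]
For nilpotent Hessenberg varieties with narrow $\hess$, and likewise for semisimple ones, it is $\coNP$-complete to decide whether a given cell has maximum dimension, and $\#\PP$-hard to count the irreducible components of maximum dimension.
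\end{thm}

The same construction shows that it is $\NP$-complete to decide whether a given irreducible representation occurs in a given degree of the dot action (Theorem~\ref{thm.dot}).

General formulas can thus be expected only for restricted classes of Hessenberg functions. We obtain one for the \emph{abelian} Hessenberg functions studied in \cite{HP}, those for which there are no $i,j,k\in[n]$ with $j>\hess(i)$ and $k>\hess(j)$. Let $\gamma_1\ge\dots\ge\gamma_n$ list, with multiplicity, the numbers
\[
\lambda^t_c-1,\ \lambda^t_c-3,\ \dots,\ 1-\lambda^t_c\qquad(1\le c\le\lambda_1),
\]
where $\lambda^t$ is the transpose of $\lambda$. Let $\eta_s$ be the least $t\ge0$ such that at least $s$ indices $i$ satisfy $\hess(i)\le i+t<n$. Let $\rho$ be the number of positive integers $s$ for which $\eta_s$ is defined.

\begin{thm}[Theorem~\ref{thm.abelian} below]
If $\hess$ is abelian, then for every $\lambda\vdash n$,
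\[
d(\lambda,\hess)=|\hess|+\max_{0\le a\le\rho}\ \sum_{s=1}^a(\gamma_s-\eta_s+s-1).
\]
\end{thm}

Problem 5.2 of \cite{HPR} asks which $\hess$ give the expected dimension $|\hess|$ over a given sheet. Corollary~\ref{cor.expected} solves it whenever $\ell(\lambda)\ge n/2$, and in particular for all two-column partitions. We do not solve it for general $\lambda$.

Section~\ref{sec.prelim} turns the dimension into an optimization problem on words. In Section~\ref{sec.bound} we prove an upper bound for $d(\lambda,\hess)$ and determine when it is attained. Section~\ref{sec.hard} encodes the exact cover problem in this equality case. Section~\ref{sec.abelian} treats abelian Hessenberg functions, and Section~\ref{sec.open} lists open questions.

\section{Notation and preliminaries}\label{sec.prelim}

\subsection{Partitions, words and Hessenberg functions}

For a composition $\beta=(\beta_1,\dots,\beta_\ell)$, let $\sort(\beta)$ be its decreasing rearrangement, and let
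\[
D_\beta=\{\beta_1+\dots+\beta_s: 1\le s<\ell\}.
\]
We write $\le$ for dominance order on the partitions of a fixed integer, and use the following standard facts; see \cite[Chapter I]{Mac} for background.
\begin{enumerate}
\item[(D1)] Transposition reverses dominance order.
\item[(D2)] If $\mu\le\lambda$, then $\ell(\mu)\ge\ell(\lambda)$. If the two lengths are equal, then every part of $\mu$ lies between the smallest and the largest part of $\lambda$.
\item[(D3)] If $\mu<\lambda$, then $\sum_s\mu_s^2<\sum_s\lambda_s^2$.
\item[(D4)] (Gale--Ryser.) A $0$--$1$ matrix with row sums $\beta$ and column sums $\lambda^t$ exists if and only if $\sort(\beta)\le\lambda$.
\end{enumerate}

An \emph{edge} of $\hess$ is a pair $(i,j)$ with $i<j\le\hess(i)$. There are $|\hess|$ edges. Because $\hess$ is weakly increasing,
\begin{equation}\label{eq.interval}
\text{if $(i,j)$ is an edge and $i\le i'<j'\le j$, then $(i',j')$ is an edge.}
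\end{equation}
We call $\hess$ \emph{indecomposable} if $(i,i+1)$ is an edge for every $i<n$. Narrow functions are indecomposable.

Let $\cw_\lambda$ be the set of words $u=u_1\cdots u_n$ in which each letter $c\in[\lambda_1]$ occurs $\lambda^t_c$ times.

\begin{definition}
A \emph{defect} of a word $u$ is an edge $(i,j)$ of $\hess$ with $u_i\le u_j$. The number of defects is denoted $\df_\hess(u)$.
\end{definition}

By a \emph{tableau} we mean a bijective filling of the Young diagram of $\lambda$ by $[n]$. For $u\in\cw_\lambda$, let $T_u$ be the tableau whose $c$th column lists the positions of the letter $c$, increasing downward. The map $u\mapsto T_u$ is a bijection from $\cw_\lambda$ to the set of column increasing tableaux. A tableau is \emph{$\hess$-strict} if $i\le\hess(j)$ whenever $i$ is the left neighbor of $j$.

\subsection{Sheets and affine pavings}

A matrix lies in the sheet $\fg_\lambda$ when, for each $s$, the sizes of the $s$th largest Jordan blocks of its distinct eigenvalues add up to $\lambda_s$. The nilpotent matrices in $\fg_\lambda$ are those of Jordan type $\lambda$, and the semisimple ones are those whose eigenvalue multiplicities are $\lambda^t$. Let $\nilp_\lambda$ and $\semi_{\lambda^t}$ be representatives in the normal forms of \cite[Section 2.3]{HPR}. As in that paper, Schubert cells are indexed by tableaux of shape $\lambda$, and the \emph{cells} of a Hessenberg variety are its nonempty intersections with them.

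\begin{prop}[Tymoczko \cite{Ty}; Harada--Precup--Robichaux \cite{HPR}]\label{prop.known}
Let $\lambda\vdash n$ and let $\hess$ be a Hessenberg function.
\begin{enumerate}
\item Every tableau indexes a cell of $\Hess(\semi_{\lambda^t},\hess)$, and this cell is an affine space. Its dimension is the number of pairs $i<j$ with $j$ below $i$ in the same column, plus the number of edges $(i,j)$ with $j$ in a column strictly to the left of $i$.
\item The cells of $\Hess(\nilp_\lambda,\hess)$ are affine spaces indexed by the $\hess$-strict tableaux. If such a tableau is column increasing, its cell has the dimension given in (1). Every cell of maximum dimension has a column increasing tableau.
\item The dimension of $\Hess(\mx,\hess)$ is the same for all $\mx\in\fg_\lambda$.
\end{enumerate}
\end{prop}

The pavings are \cite[Theorem 7.1 and Corollary 7.2]{Ty}. The last two assertions of (2) are \cite[Proposition 3.2]{HPR}, and (3) is \cite[Theorem 1.1]{HPR}.

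\begin{lemma}\label{lem.words}
We have
\[
d(\lambda,\hess)=n(\lambda)+|\hess|-\min_{u\in\cw_\lambda}\df_\hess(u).
\]
The maximum dimensional irreducible components of $\Hess(\semi_{\lambda^t},\hess)$ are in bijection with the words attaining the minimum. Those of $\Hess(\nilp_\lambda,\hess)$ are in bijection with the minimizing words $u$ for which $T_u$ is $\hess$-strict.
\end{lemma}

\begin{proof}
The first summand in Proposition~\ref{prop.known}(1) is at most $\sum_c\binom{\lambda^t_c}{2}=n(\lambda)$, with equality exactly for column increasing tableaux. The second summand does not change when the columns are sorted, and for $T_u$ it equals $|\hess|-\df_\hess(u)$. The components of maximum dimension are the closures of the cells of maximum dimension. Now apply parts (2) and (3).
\end{proof}

\subsection{Complexity}

A Hessenberg function is given by the list of its $n$ values, so ``polynomial time'' means polynomial in $n$.

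An instance of \textsc{Exact Cover} is a list $S_1,\dots,S_m$ of nonempty finite sets with union $U$. An \emph{exact cover} is a subset $J\subseteq[m]$ such that every element of $U$ lies in $S_g$ for exactly one $g\in J$. Deciding whether an exact cover exists is $\NP$-complete \cite{Ka}. Counting exact covers is $\#\PP$-hard, since it includes counting the perfect matchings of a bipartite graph \cite{Va}.

\section{An upper bound for the dimension and its equality case}\label{sec.bound}

In this section $\hess$ is indecomposable and $\ell=\ell(\lambda)$. We say that $i\in[n-1]$ is a \emph{bridge} of $\hess$ if $(i,i+1)$ is the only edge $(a,b)$ with $a\le i<b$. By \eqref{eq.interval}, this happens exactly when neither $(i-1,i+1)$ nor $(i,i+2)$ is an edge.

\begin{definition}
Let $B\subseteq[n-1]$. A composition $\beta$ of $n$ is \emph{$(\lambda,B)$-admissible} if it has exactly $\ell(\lambda)$ parts, $D_\beta\subseteq B$, and $\sort(\beta)\le\lambda$.
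\end{definition}

The main result of this section is the following.

\begin{thm}\label{thm.bound}
Let $\hess$ be indecomposable, with set of bridges $B$. Then
\begin{equation}\label{eq.bound}
d(\lambda,\hess)\le n(\lambda)+|\hess|-\ell+1 .
\end{equation}
Equality holds if a $(\lambda,B)$-admissible composition exists. When every part of $\lambda$ is at least $2$, the converse is also true.
\end{thm}

To prove it, we cut a word into its \emph{runs}, the maximal strictly decreasing blocks of consecutive letters.

\begin{lemma}\label{lem.runs}
Every $u\in\cw_\lambda$ has $\df_\hess(u)\ge\ell-1$. If equality holds and $\lambda_\ell\ge2$, then the lengths of the runs of $u$ form a $(\lambda,B)$-admissible composition.
\end{lemma}

\begin{proof}
Let $\beta$ be the composition of run lengths. The letter $1$ occurs $\ell$ times, and at most once in each run, so $\beta$ has at least $\ell$ parts. For each $i\in D_\beta$ the edge $(i,i+1)$ is a defect. This proves the inequality.

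Suppose that equality holds and $\lambda_\ell\ge2$. Then there are exactly $\ell$ runs, and the defects just found are the only ones. The letters $1$ and $2$ both occur $\ell$ times, so every run ends in $2,1$. For $i\in D_\beta$ it follows that
\[
u_{i-1}=2\le u_{i+1}\qquad\text{and}\qquad u_i=1\le u_{i+2}.
\]
If $(i-1,i+1)$ or $(i,i+2)$ were an edge, it would be a further defect. Hence $i$ is a bridge.

Finally, the $s$th run contains at most $\min(k,\beta_s)$ letters from $[k]$. Therefore
\begin{equation}\label{eq.count}
\lambda^t_1+\dots+\lambda^t_k\le\sum_{s=1}^{\ell}\min(k,\beta_s)\qquad\text{for all }k .
\end{equation}
This says that $\lambda^t\le\sort(\beta)^t$, and so $\sort(\beta)\le\lambda$ by (D1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.bound}]
The inequality and the last assertion follow from Lemmas~\ref{lem.words} and~\ref{lem.runs}. Now let $\beta$ be admissible. By (D4) there are sets of letters of sizes $\beta_1,\dots,\beta_\ell$ such that the letter $c$ belongs to exactly $\lambda^t_c$ of them. Write each set in decreasing order and concatenate, obtaining $u\in\cw_\lambda$. An edge inside one block is not a defect. Since $D_\beta\subseteq B$, only $\ell-1$ edges join different blocks. Thus $\df_\hess(u)\le\ell-1$, and equality holds in \eqref{eq.bound}.
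\end{proof}

If $\hess(i)=i+1$ for all $i<n$, every position is a bridge and $\lambda$ itself is admissible. This proves \eqref{eq.path}.

\begin{example}\label{ex.small}
Let $\hess=(3,3,4,6,6,6)$, so that $|\hess|=7$ and $B=\{3\}$. The composition $(3,3)$ is admissible for $\lambda=(3,3)$ and for $\lambda=(4,2)$, and the dimensions are $9$ and $8$ respectively. For $\lambda=(2,2,2)$ there is no admissible composition, so the dimension is less than $11$.
\end{example}

We will also need to count components in a rigid situation. If $\sort(\beta)=\lambda$, let $u(\beta)\in\cw_\lambda$ be the word whose $s$th run is $\beta_s,\beta_s-1,\dots,1$.

\begin{lemma}\label{lem.rigid}
Suppose that $\lambda_\ell\ge2$ and that every $(\lambda,B)$-admissible composition $\beta$ satisfies $\sort(\beta)=\lambda$. Then the words in $\cw_\lambda$ with $\ell-1$ defects are exactly the words $u(\beta)$ with $\beta$ admissible. Each tableau $T_{u(\beta)}$ is $\hess'$-strict for every indecomposable $\hess'$.
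\end{lemma}

\begin{proof}
If $\beta$ is admissible, then $u(\beta)$ has $\ell-1$ defects, as in the preceding proof. Conversely, let $u$ have $\ell-1$ defects. Its composition $\beta$ of run lengths is admissible by Lemma~\ref{lem.runs}, so $\sort(\beta)=\lambda$. Then \eqref{eq.count} is an equality for all $k$, so the $s$th run has exactly $\min(k,\beta_s)$ letters in $[k]$. Taking $k=\beta_s$ gives $u=u(\beta)$.

In $u(\beta)$ every letter $c+1$ is followed immediately by $c$. If the $k$th occurrence of $c+1$ is in position $j$, the $k$th occurrence of $c$ is therefore in a position at most $j+1\le\hess'(j)$. This is $\hess'$-strictness.
\end{proof}

\section{Hardness for narrow Hessenberg functions}\label{sec.hard}

We now prove the main theorem and its consequences.

\begin{thm}\label{thm.main}
Deciding whether $d(\lambda,\hess)\ge d$ is $\NP$-complete. It is already $\NP$-hard to decide whether equality holds in \eqref{eq.bound} for narrow $\hess$.
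\end{thm}

The idea is as follows. We allow two positions for each partial sum of a composition, placed symmetrically about a multiple of a large number. Dominance bounds the sum of the squares of the parts, and this bound forces the choices to agree within certain groups. One binary choice per group survives. The multiplicities of the parts then impose the exact cover conditions on these choices.

\begin{construction}\label{constr}
Let $S_1,\dots,S_m$ be an instance of \textsc{Exact Cover}, relabeled so that $U=\{2,\dots,k\}$. For $v\in U$, let $m_v\ge1$ be the number of indices $g$ with $v\in S_g$.

For each $g$, write down the elements of $S_g$, followed by $\sum_{v\in S_g}v$ copies of $-1$. We call this sequence the $g$th \emph{group}. Its sum is zero and its proper nonempty initial segments have positive sums. Concatenate the groups into a sequence $x_1,\dots,x_\ell$, and put $y_s=x_1+\dots+x_s$ for $0\le s\le\ell$. Then $y_s\ge0$, and $y_s=0$ exactly when $s=0$ or $s$ ends a group. Set
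\[
M=\max_s y_s,\qquad L=2M+k+1,\qquad A=\{sL\pm y_s:1\le s<\ell\}.
\]
Let $\mu$ be the partition with the following parts:
\[
\begin{array}{c|cccc}
\text{part}& L+v\ \ (v\in U) & L-v\ \ (v\in U) & L-1 & L+1\\ \hline
\text{multiplicity}& 1 & m_v-1 & \sum_{v\in U} v & \sum_{v\in U} v(m_v-1)
\end{array}
\]
Finally, for $J\subseteq[m]$ define a composition $\beta^J$ of $L\ell$ by
\[
\beta^J_s=\begin{cases}L+x_s&\text{if $s$ lies in a group $g\in J$,}\\ L-x_s&\text{otherwise.}\end{cases}
\]
\end{construction}

The sequence $(x_s)$ contains $m_v$ copies of each $v\in U$ and $\sum_v vm_v$ copies of $-1$. Comparing with the table, we see that $\mu$ is a partition of $L\ell$ with $\ell$ parts, all in the interval $[L-k,L+k]$, and that
\begin{equation}\label{eq.squares}
\sum_{s=1}^\ell(\mu_s-L)^2=\sum_{s=1}^\ell x_s^2 .
\end{equation}

\begin{example}
For $S_1=S_2=\{2\}$ we have $x=(2,-1,-1,2,-1,-1)$ and $L=7$, so
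\[
A=\{5,9,13,15,21,26,30,34,36\},\qquad \mu=(9,8,8,6,6,5).
\]
The exact covers $\{1\}$ and $\{2\}$ give the compositions $(9,6,6,5,8,8)$ and $(5,8,8,9,6,6)$.
\end{example}

\begin{lemma}\label{lem.encode}
The map $J\mapsto\beta^J$ is a bijection from the exact covers to the $(\mu,A)$-admissible compositions. Every such composition is a rearrangement of $\mu$.
\end{lemma}

\begin{proof}
Let $J\subseteq[m]$, and let $c_v$ be the number of $g\in J$ with $v\in S_g$. In $\beta^J$ the parts $L+v$, $L-v$, $L-1$, $L+1$ have multiplicities
\[
c_v,\qquad m_v-c_v,\qquad \sum_v vc_v,\qquad \sum_v v(m_v-c_v).
\]
Hence $\sort(\beta^J)=\mu$ if and only if $J$ is an exact cover. The $s$th partial sum of $\beta^J$ is $sL\pm y_s$, so $\beta^J$ is admissible in this case. Different sets $J$ clearly give different compositions.

It remains to show that an admissible composition $\beta$ has the form $\beta^J$ and is a rearrangement of $\mu$. Let $b_s=\beta_1+\dots+\beta_s$. We claim that $b_s=sL+\epsilon_sy_s$ with $\epsilon_s=\pm1$. This is clear for $s=0$ and $s=\ell$. Let $0<s<\ell$ and assume the claim for $s-1$. By (D2) we have $|\beta_s-L|\le k$, so $|b_s-sL|\le M+k$. Since $b_s\in A$, we also have $b_s=tL\pm y_t$ for some $t$. Then $|t-s|L\le 2M+k<L$, so $t=s$, which proves the claim.

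As the $y_s$ are nonnegative,
\begin{equation}\label{eq.termwise}
|\beta_s-L|=|\epsilon_sy_s-\epsilon_{s-1}y_{s-1}|\ge|y_s-y_{s-1}|=|x_s| ,
\end{equation}
and the inequality is strict if $\epsilon_s\ne\epsilon_{s-1}$ and $y_{s-1},y_s>0$. Both $\beta$ and $\mu$ have $\ell$ parts and sum $L\ell$. So \eqref{eq.squares} and \eqref{eq.termwise} give $\sum\beta_s^2\ge\sum\mu_s^2$. But $\sort(\beta)\le\mu$, and (D3) forces $\sort(\beta)=\mu$. Consequently \eqref{eq.termwise} is an equality for every $s$. Within each group, the indices with $y_s>0$ are consecutive, so they all carry the same sign $\epsilon_s$. Let $J$ be the set of groups in which this sign is positive. Then $\beta=\beta^J$.
\end{proof}

Next we realize $A$, after scaling, as the set of bridges of a narrow function. Put
\begin{equation}\label{eq.instance}
n=3L\ell,\qquad \lambda=(3\mu_1,\dots,3\mu_\ell),\qquad B=\{3a:a\in A\}.
\end{equation}
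Cutting $[n]$ after each element of $B$ divides it into intervals of length at least $3$. Define $\hess(n)=n$ and, for $i<n$,
\begin{equation}\label{eq.h}
\hess(i)=\begin{cases}i+2&\text{if $i$ and $i+2$ lie in the same interval,}\\ i+1&\text{otherwise.}\end{cases}
\end{equation}
This is a narrow Hessenberg function. If $i\in B$, then neither $(i-1,i+1)$ nor $(i,i+2)$ is an edge. If $i\in[n-1]\setminus B$, the interval containing $i$ and $i+1$ also contains $i-1$ or $i+2$, so one of these pairs is an edge. Thus $B$ is the set of bridges of $\hess$. The number $n$ is bounded by a polynomial in $m$ and $k$, and $(\lambda,\hess)$ can be computed in polynomial time.

\begin{prop}\label{prop.reduction}
Let $\lambda$, $B$ and $\hess$ be as in \eqref{eq.instance} and \eqref{eq.h}. Every $(\lambda,B)$-admissible composition is a rearrangement of $\lambda$. The map $J\mapsto u(3\beta^J)$ is a bijection from the exact covers to the words in $\cw_\lambda$ with $\ell-1$ defects, and the tableaux of these words are $\hess$-strict.
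\end{prop}

\begin{proof}
The $(\lambda,B)$-admissible compositions are the compositions $3\beta$ with $\beta$ being $(\mu,A)$-admissible. All parts of $\lambda$ are at least $3$. Apply Lemmas~\ref{lem.encode} and~\ref{lem.rigid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemma~\ref{lem.words}, a word with at most $n(\lambda)+|\hess|-d$ defects certifies that $d(\lambda,\hess)\ge d$. So the problem is in $\NP$. By Lemmas~\ref{lem.words} and~\ref{lem.runs} and Proposition~\ref{prop.reduction}, the pair $(\lambda,\hess)$ constructed above gives equality in \eqref{eq.bound} if and only if an exact cover exists.
\end{proof}

\begin{thm}\label{thm.components}
The following hold for the varieties $\Hess(\nilp_\lambda,\hess)$ with $\hess$ narrow, and also for the varieties $\Hess(\semi_{\lambda^t},\hess)$ with $\hess$ narrow.
\begin{enumerate}
\item Counting the irreducible components of maximum dimension is $\#\PP$-hard.
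\item Deciding whether a given column increasing $\hess$-strict tableau indexes a cell of maximum dimension is $\coNP$-complete.
\end{enumerate}
\end{thm}

\begin{proof}
Take an instance of \textsc{Exact Cover} with $e$ exact covers, and insert the set $U$ at the front of the list. The new instance has $e+1$ exact covers, of which only $J_0=\{1\}$ uses the new set. Construct $\lambda$, $B$ and $\hess$ from the new instance. By Lemma~\ref{lem.words} and Proposition~\ref{prop.reduction}, both varieties have exactly $e+1$ components of maximum dimension. This proves (1).

The problem in (2) is in $\coNP$, because a word with fewer defects certifies a negative answer. For hardness, let $b=3(L+y_1)\in B$, and obtain $\hess'$ from $\hess$ by changing the value at $b-1$ from $b$ to $b+1$. Then $\hess'$ is narrow, its only new edge is $(b-1,b+1)$, and its set of bridges is $B\setminus\{b\}$. The number $b$ is a partial sum of $3\beta^J$ exactly when $1\in J$. By Theorem~\ref{thm.bound} and Lemma~\ref{lem.encode}, some word has only $\ell-1$ defects for $\hess'$ if and only if $e>0$.

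Now let $u=u(3\beta^{J_0})$. Since $u_{b-1}=2\le u_{b+1}$, the new edge is a defect, so $\df_{\hess'}(u)=\ell$. The tableau $T_u$ is $\hess'$-strict by Lemma~\ref{lem.rigid}. In either Hessenberg variety for $\hess'$, its cell therefore has maximum dimension if and only if $e=0$.
\end{proof}

Our last application concerns a regular semisimple matrix $\semi$. The cohomology of $\Hess(\semi,\hess)$ carries Tymoczko's dot action of the symmetric group. Let $a_{\nu,j}$ be the multiplicity in $H^{2j}(\Hess(\semi,\hess))$ of the irreducible representation indexed by $\nu\vdash n$.

\begin{thm}\label{thm.dot}
Given $\hess$, $\nu$ and $j$, deciding whether $a_{\nu,j}>0$ is $\NP$-complete, even for narrow $\hess$.
\end{thm}

\begin{proof}
Call a word \emph{proper} if $u_a\ne u_b$ for every edge $(a,b)$. A conjecture of Shareshian and Wachs \cite{SW}, proved by Brosnan and Chow \cite{BC} and by Guay-Paquet \cite{Gu}, states that
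\begin{equation}\label{eq.SW}
\sum_{u\text{ proper}}q^{\df_\hess(u)}z_{u_1}\cdots z_{u_n}=\sum_{\nu,j}a_{\nu,j}\,q^j\,s_{\nu^t}(z_1,z_2,\dots),
\end{equation}
where $s_{\nu^t}$ is a Schur function. By \cite[Theorem 6.3]{SW}, the coefficient $a_{\nu,j}$ counts the $P$-tableaux of shape $\nu^t$ with $j$ inversions. These can be checked in polynomial time, so the problem is in $\NP$.

Take $\lambda$ and $\hess$ as in Proposition~\ref{prop.reduction}, and let $j=\ell-1$. Let $p_\nu$ be the number of proper words in $\cw_\nu$ with $j$ defects. Comparing monomial coefficients in \eqref{eq.SW} gives
\[
p_\nu=\sum_{\kappa\le\nu}K_{\kappa^t\nu^t}\,a_{\kappa,j}\ \ge\ a_{\nu,j},
\]
where $K$ denotes Kostka numbers. Suppose that $\nu<\lambda$ and $p_\nu>0$. Lemma~\ref{lem.runs} and (D2) give $\ell(\nu)=\ell$ and $\nu_\ell\ge\lambda_\ell\ge2$. Lemma~\ref{lem.runs} then produces a $(\nu,B)$-admissible composition. It is $(\lambda,B)$-admissible but is not a rearrangement of $\lambda$, contrary to Proposition~\ref{prop.reduction}. Hence $a_{\nu,j}=0$ for all $\nu<\lambda$, and $a_{\lambda,j}=p_\lambda$.

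Each word $u(3\beta^J)$ is proper, since each of its defects joins a letter $1$ to a letter that is at least $3$. So $a_{\lambda,j}$ is the number of exact covers.
\end{proof}

\section{Abelian Hessenberg functions and the expected dimension}\label{sec.abelian}

Recall the numbers $\gamma_s$, $\eta_s$ and $\rho$ from the introduction.

\begin{thm}\label{thm.abelian}
If $\hess$ is abelian, then for every $\lambda\vdash n$,
\[
d(\lambda,\hess)=|\hess|+\max_{0\le a\le\rho}\ \sum_{s=1}^a(\gamma_s-\eta_s+s-1).
\]
\end{thm}

The proof needs three lemmas, all valid for arbitrary $\hess$. Let $I$ be the span of the matrix units $E_{ij}$ with $j>\hess(i)$. It is stable under conjugation by invertible upper triangular matrices. If $\hess$ is abelian, every element of $I$ has square zero. Let $\cp$ be the variety of partial flags $0=W_0\subset\dots\subset W_{\lambda_1}=\C^n$ with $\dim W_c/W_{c-1}=\lambda^t_c$, and let $\cp^\my$ be the subvariety of flags preserved by a matrix $\my$.

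The first lemma is an elementary counterpart, for dimensions, of the Fourier transform arguments in \cite{BaC,PS}.

\begin{lemma}\label{lem.duality}
We have
\[
d(\lambda,\hess)-|\hess|=\max_{\mathcal O}\bigl(\dim(\mathcal O\cap I)-\codim_\cp\cp^\my\bigr),
\]
where $\mathcal O$ runs over the nilpotent conjugacy classes meeting $I$, and $\my\in\mathcal O$.
\end{lemma}

\begin{proof}
Let $Z=\{(\my,W_\bullet)\in I\times\cp: W_\bullet\in\cp^\my\}$. Projecting to $I$ shows that the right side is $\dim Z-\dim\cp$.

Now project to $\cp$. The orbits of the upper triangular group on $\cp$ are represented by the flags $W^u_c=\operatorname{span}\{e_i:u_i\le c\}$ for $u\in\cw_\lambda$. The matrix $E_{ij}$ preserves $W^u_\bullet$ exactly when $u_i\le u_j$. So the orbit has dimension $\#\{i<j:u_i>u_j\}$, and the fibers of $Z$ over it have dimension $\#\{(i,j):j>\hess(i),\ u_i\le u_j\}$. These two numbers add up to $\binom n2-\df_\hess(u)$. Since $\dim\cp=\binom n2-n(\lambda)$, we obtain
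\[
\dim Z-\dim\cp=n(\lambda)-\min_u\df_\hess(u),
\]
and Lemma~\ref{lem.words} completes the proof.
\end{proof}

\begin{lemma}\label{lem.fixed}
If $\my^2=0$ and $\my$ has rank $a$, then $\codim_\cp\cp^\my=a(n-a)-\sum_{s=1}^a\gamma_s$.
\end{lemma}

\begin{proof}
The preimage of $\cp^\my$ in the complete flag variety is a Hessenberg variety of $\my$, for a Hessenberg function that depends only on $\lambda$. A projection of rank $a$ lies in the same sheet as $\my$. By Proposition~\ref{prop.known}(3), we may therefore replace $\my$ by such a projection.

The flags preserved by the projection form a disjoint union of products of two partial flag varieties. These are indexed by the ranks $a_c$ of the projection on the quotients $W_c/W_{c-1}$, subject to $0\le a_c\le\lambda^t_c$ and $\sum_c a_c=a$. The corresponding codimension is
\[
\sum_{c\ne c'}a_c(\lambda^t_{c'}-a_{c'})=a(n-a)-\sum_c a_c(\lambda^t_c-a_c).
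\]
The number $a_c(\lambda^t_c-a_c)$ is the sum of the first $a_c$ terms of the decreasing sequence $\lambda^t_c-1,\lambda^t_c-3,\dots$. The largest possible value of the last sum is thus $\gamma_1+\dots+\gamma_a$.
\end{proof}

The third lemma is a form of the known count of matrices of given rank on a Ferrers board \cite{Ha,GR}. We include a proof in our notation.

\begin{lemma}\label{lem.rank}
The space $I$ contains matrices of rank $a$ if and only if $0\le a\le\rho$. In that case they form a variety of dimension $a(n-a)+\binom a2-\sum_{s=1}^a\eta_s$.
\end{lemma}

\begin{proof}
Row $i$ of an element of $I$ ranges over a space of dimension $n-\hess(i)$, and these spaces grow as $i$ decreases. Sort the matrices of rank $a$ by the set $R=\{i_1>\dots>i_a\}$ of rows that are not in the span of the rows below them. Choosing the rows from the bottom up, we see that $R$ occurs exactly when $\hess(i_p)\le n-p$ for all $p$. Call such a set \emph{feasible}. Its stratum has dimension
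\[
\sum_{i\in R}(n-\hess(i))+\sum_{i\notin R}\#\{j\in R:j>i\}
=a(n-a)+\binom a2-\sum_{i\in R}(\hess(i)-i).
\]
Call $\hess(i)-i$ the \emph{weight} of $i$. A set is feasible exactly when its elements $i$ can be assigned distinct columns $j>\hess(i)$. So the feasible sets are the independent sets of a transversal matroid. By the greedy algorithm, the least total weight of a feasible $a$-set is $t_1+\dots+t_a$, where $t_s$ is the least possible maximum weight of a feasible $s$-set. It remains to show that $t_s$ is defined exactly when $\eta_s$ is, and that the two agree.

The indices with $\hess(i)\le i+t<n$ form a feasible set, by the assignment $i\mapsto i+t+1$. So $t_s\le\eta_s$. Conversely, let $\{i_1>\dots>i_s\}$ be feasible, with maximum weight $t$. From $i_p\ge s-p+1$ and $\hess(i_p)\le n-p$ we get $t\le n-s-1$. Hence the numbers $i'_p=\min(i_p,\,n-t-p)$ are positive and strictly decreasing. They satisfy
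\[
\hess(i'_p)\le\hess(i_p)\le\min(i_p+t,\,n-p)=i'_p+t<n ,
\]
so $\eta_s\le t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.abelian}]
Every element of $I$ has square zero, so the classes meeting $I$ are indexed by rank. Substitute Lemmas~\ref{lem.fixed} and~\ref{lem.rank} into Lemma~\ref{lem.duality}.
\end{proof}

\begin{example}
The function in Example~\ref{ex.small} is abelian, with $(\eta_1,\eta_2,\eta_3)=(1,1,2)$. For $\lambda=(2,2,2)$ we have $(\gamma_1,\gamma_2,\gamma_3)=(2,2,0)$. The three summands are $1,2,0$, and the dimension is $10$.
\end{example}

\begin{cor}\label{cor.expected}
Let $\mx\in\fg_\lambda$ with $\ell(\lambda)\ge n/2$, and let $\hess$ be any Hessenberg function. Then $\dim\Hess(\mx,\hess)=|\hess|$ if and only if $\hess$ is abelian and
\[
\eta_1+\dots+\eta_a\ \ge\ \gamma_1+\dots+\gamma_a+\binom a2\qquad\text{for }1\le a\le\rho .
\]
\end{cor}

\begin{proof}
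By Theorem~\ref{thm.abelian}, it suffices to show that $d(\lambda,\hess)=|\hess|$ forces $\hess$ to be abelian. Suppose that $j>\hess(i)$ for some $i,j\in[n]$. Then $\eta_1\le\hess(i)-i\le j-i-1$. Nilpotent matrices of rank one have square zero, so Lemmas~\ref{lem.duality}--\ref{lem.rank} with $a=1$ give $\eta_1\ge\gamma_1=\ell(\lambda)-1$. Thus $j-i\ge\ell(\lambda)$. If also $k>\hess(j)$ for some $k\in[n]$, then $k-i\ge2\ell(\lambda)\ge n$, which is impossible.
\end{proof}

\section{Open questions}\label{sec.open}

The threshold tested in Theorem~\ref{thm.main} lies well above the expected dimension. Our hardness results therefore do not rule out an efficient answer to \cite[Problem 5.2]{HPR} for the sheets that Corollary~\ref{cor.expected} leaves open.

\begin{problem}
Can the condition $d(\lambda,\hess)=|\hess|$ be decided in polynomial time?
\end{problem}

The partitions in Construction~\ref{constr} have many rows and many columns.

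\begin{problem}
Determine the complexity of computing $d(\lambda,\hess)$ when $\lambda_1$ is bounded, and when $\ell(\lambda)$ is bounded.
\end{problem}

Finally, Theorem~\ref{thm.components} concerns only the components of maximum dimension. Identifying the others requires information about closures of cells, which our method does not provide.

\begin{problem}
Determine the complexity of deciding whether the closure of a given cell is an irreducible component, and of deciding whether $\Hess(\mx,\hess)$ is pure dimensional.
\end{problem}

\end{document}
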